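\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\d{\mathrm{d}}\def\e{\mathrm{e}}\def\var{\mathrm{var}}

\begin{document}

\title{A maximum principle proof of the ergodicities of Dawson--Watanabe superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textit{Abstract:} We give a short proof of the theorem of Li (2021) on the ergodicity and exponential ergodicity, in Wasserstein and total variation distances, of Dawson--Watanabe superprocesses with or without immigration. The spatial motion is any Borel right process and the branching may be nonlocal. Both analytic estimates behind the theorem follow from one maximum principle, which is proved by a tangent-line inequality and Gronwall's lemma. The stationary law is constructed as the law of a random series, with no use of entrance laws. One non-quantitative assertion of the original statement needs an additional boundedness hypothesis. We give a counterexample and prove the necessary and sufficient form.

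\medskip
\noindent\textit{Key words and phrases.} Superprocess, nonlocal branching, immigration, maximum principle, coupling, exponential ergodicity.

\smallskip
\noindent\textit{MSC 2020 Subject Classification.} Primary 60J68; secondary 60J80, 60J35

\section{Introduction}

A measure-valued branching process (MB-process) describes a population, spread over a space $E$, whose different parts evolve independently. The principal examples are the Dawson--Watanabe superprocesses, which are built from a spatial motion and a branching mechanism. If mass may also enter from outside, one speaks of an MBI-process. For finite $E$ these are the continuous-state branching processes without or with immigration (CB- and CBI-processes). Our reference for the general theory is Li (2011).

The long-time behaviour was first understood for a single type. Pinsky (1972) stated a criterion for a CBI-process to have a limit law. Li and Ma (2015) obtained exponential ergodicity in total variation by coupling, under the extinction condition of Grey (1974). Stannat (2003a, 2003b) treated superprocesses with a Feller motion on a compact space and local branching. Friesen (2023) allowed Borel right motions and nonlocal branching for the Wasserstein distance. Li (2021) proved ergodicity and exponential ergodicity in both distances, with immigration governed by a general skew convolution semigroup having finite first moments.

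Li's proof, the simplest earlier one known to us, combines a coupling with two analytic estimates. The first bounds the mean semigroup. It is obtained by constructing a new right process with additional jumps, identifying two perturbation series, and applying the Feynman--Kac formula. The second bounds the cumulant semigroup by that of a CB-process. For it the motion is made conservative, an auxiliary superprocess is introduced, the series argument is repeated, and a comparison theorem for superprocesses is invoked twice. Chen et al.\ (2022) adapt this route to two-type processes in random environments.

The purpose of this note is to show that these constructions can be dispensed with. It is enough to test the branching mechanism $\phi$ on constant functions: any positive function $v(t)$ satisfying $v'(t)+\phi(x,v(t))\ge0$ is an upper barrier for the cumulant semigroup (Theorem~\ref{t3.1}). The two estimates correspond to two choices of $v$. For the immigration we use only the identity that defines a skew convolution semigroup. Thus neither the representation by entrance laws nor a continuity theorem for Laplace functionals is needed. The only result on superprocesses that we quote is their existence.

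The coupling in Lemma~\ref{t2.1}, and the decompositions to which it is applied, are those of Li (2021); we merely carry out the calculation once. Comparison with supersolutions, after adding a linear term to gain monotonicity, is a classical device; see Sattinger (1972), and Volkmann (1972) for quasimonotone ordinary differential equations. It was used for the Riccati equations of affine processes by Keller-Ressel and Mayerhofer (2015), and for superprocesses with Feller motion and local quadratic branching by Swart (2007). Friesen (2023) bounds the mean semigroup by a Lyapunov inequality for the generator. Summing independent contributions from the past is also a standard way to obtain a stationary law. Our contribution is to observe that these elementary devices suffice in the full generality of Li's theorem.

Results of Li (2021) are numbered here as in its arXiv version. Our Theorem~\ref{t4.5} is the ergodic theorem given there as Corollaries~4.16 and~4.18, together with the strong Feller property. We also recover the estimates in Theorems~2.2, 2.8, 3.1, 3.4, 4.1, 4.3, 4.8, 4.10, 4.15 and~4.17 of that paper. One clause has to be changed. Corollaries~2.5 and~4.16(ii) there assert that pointwise decay of the mean mass gives Wasserstein convergence from every finite initial measure. This fails unless the mean mass is also uniformly bounded (Example~\ref{e5.2}), and we prove the exact criterion. The exponential rates and the total variation statements are unaffected.

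Section~2 contains the coupling and some identities for general MB-processes. The maximum principle is proved in Section~3 and the ergodic theorem in Section~4. Section~5 translates the results into the notation of entrance laws and gives the counterexample.

\section{General MB-processes}

Let $E$ be a Lusin space. We write $M(E)$ for the finite Borel measures on $E$ with the weak topology, $B(E)$ for the bounded Borel functions with the supremum norm $\|\cdot\|$, and $B(E)^+$ for the positive ones. Here ``positive'' means nonnegative. Numbers are identified with constant functions, and $\mu(f)=\int f\,\d\mu$. For two finite measures on the same space, $\|\mu-\nu\|_{\var}$ is the total mass of $|\mu-\nu|$. For probabilities $A,B$ on $M(E)$ set
\[
W_1(A,B)=\inf\mathbf{E}\|U-U'\|_{\var},
\]
the infimum being over all pairs of random measures $U,U'$ with laws $A,B$. The weak topology of $M(E)$ is induced by a bounded Lipschitz metric, which is dominated by $\|\cdot\|_{\var}$. Hence convergence in $W_1$ implies weak convergence.

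To a probability $A$ on $M(E)$ we attach its Laplace exponent and its mean measure,
\[
J_A(f)=-\log\int\e^{-\nu(f)}A(\d\nu),\qquad m_A(f)=\int\nu(f)A(\d\nu),\qquad f\in B(E)^+.
\]
Both are additive under the convolution $*$, and $J_A$ determines $A$. The function $\lambda\mapsto J_A(\lambda f)$ is concave and vanishes at zero, where its right derivative is $m_A(f)\le\infty$. By this and monotone convergence,
\begin{equation}\label{2.1}
\lambda^{-1}J_A(\lambda f)\uparrow m_A(f)\ \text{ as }\lambda\downarrow0,\qquad
J_A(\lambda)\uparrow-\log A\{0\}\ \text{ as }\lambda\uparrow\infty .
\end{equation}
Throughout, \emph{lower bounds for $W_1$ are asserted only when the two laws compared have finite first moments}.

\begin{lemma}\label{t2.1}
For any probabilities $A,B,C$ on $M(E)$,
\begin{gather}
|m_B(1)-m_C(1)|\le W_1(A*B,A*C)\le m_B(1)+m_C(1),\label{2.2}\\
2A\{0\}\,\big|B\{0\}-C\{0\}\big|\le\|A*B-A*C\|_{\var}\le2\big(1-B\{0\}C\{0\}\big).\label{2.3}
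\end{gather}
\end{lemma}

\begin{proof}
Let $X,Y,Z$ be independent with laws $A,B,C$. The measures $X+Y$ and $X+Z$ are at distance at most $Y(1)+Z(1)$, and they coincide when $Y=Z=0$. This gives both upper bounds. The lower bound in \eqref{2.2} holds because $\mathbf{E}\|U-U'\|_{\var}\ge|\mathbf{E}U(1)-\mathbf{E}U'(1)|$ for every coupling. For that in \eqref{2.3}, evaluate the two laws on $\{0\}$ and on its complement.
\end{proof}

An \emph{MB-process} has a conservative transition semigroup $(Q_t)_{t\ge0}$ on $M(E)$ such that
\begin{equation}\label{2.4}
J_{Q_t(\mu,\cdot)}(f)=\mu(V_tf),\qquad\mu\in M(E),\ f\in B(E)^+,
\end{equation}
for some operators $V_t$ on $B(E)^+$, called the \emph{cumulant semigroup}. It follows that $V_t$ preserves order, that $V_{r+t}=V_rV_t$, and that $Q_t(\mu+\nu,\cdot)=Q_t(\mu,\cdot)*Q_t(\nu,\cdot)$. Let $\pi_t(x,\cdot)$ be the mean measure of $Q_t(\delta_x,\cdot)$. By \eqref{2.1} we have the increasing limits, possibly infinite,
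\begin{equation}\label{2.5}
\pi_tf=\lim_{\lambda\downarrow0}\lambda^{-1}V_t(\lambda f)\ge V_tf,\qquad
\bar V_t:=\lim_{\lambda\uparrow\infty}V_t\lambda .
\end{equation}
For any initial law $A$, the law $AQ_t=\int A(\d\nu)Q_t(\nu,\cdot)$ satisfies
\begin{equation}\label{2.6}
J_{AQ_t}(f)=J_A(V_tf),\quad m_{AQ_t}(f)=m_A(\pi_tf),\quad AQ_t\{0\}=\int\e^{-\nu(\bar V_t)}A(\d\nu).
\end{equation}
Indeed, for $A=\delta_\mu$ this follows from \eqref{2.1} and \eqref{2.4} by monotone convergence, and the general case follows by integration. Finally, if $\bar V_1$ is bounded, then
\begin{equation}\label{2.7}
\bar V_t\le\bar V_1\quad\text{and}\quad\bar V_t\le\|\bar V_1\|\,\pi_{t-1}1,\qquad t\ge1.
\end{equation}
To see this, let $\lambda\to\infty$ in $V_1(V_{t-1}\lambda)\le\bar V_1$ and in $V_{t-1}(V_1\lambda)\le\pi_{t-1}\bar V_1$.

\section{Dawson--Watanabe superprocesses}

Let $(P_t)_{t\ge0}$ be the semigroup of a Borel right process $\xi$ in $E$, not necessarily conservative. Fix $b\in B(E)$, $c\in B(E)^+$, a bounded kernel $\eta$ on $E$, and a $\sigma$-finite kernel $H$ from $E$ to $M(E)\setminus\{0\}$. Writing $\nu_x$ for $\nu$ with its mass at $x$ removed, we assume
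\[
\sup_{x\in E}\int\big[\nu(1)\wedge\nu(1)^2+\nu_x(1)\big]H(x,\d\nu)<\infty .
\]
The \emph{branching mechanism} is defined for $g\in B(E)^+$ by
\begin{align}
\phi(x,g)&=b(x)g(x)+c(x)g(x)^2-\eta(x,g)+\int\big[\e^{-\nu(g)}-1+g(x)\nu\{x\}\big]H(x,\d\nu)\label{3.1}\\
&=b(x)g(x)+c(x)g(x)^2-\gamma(x,g)+\int K(\nu(g))H(x,\d\nu),\label{3.2}
\end{align}
where $K(u)=\e^{-u}-1+u$ and $\gamma$ is the bounded kernel $\gamma(x,\cdot)=\eta(x,\cdot)+\int\nu_xH(x,\d\nu)$. Since $0\le K(u)\le u\wedge u^2$, the function $\phi$ is bounded when $\|g\|$ is. We put
\[
\beta_*=\inf_{x\in E}\,[b(x)-\gamma(x,1)].
\]
We quote the existence theorem from Li (2011, Proposition~2.20 and Theorem~5.12). For each $f\in B(E)^+$ the equation
\begin{equation}\label{3.3}
V_tf(x)=P_tf(x)-\int_0^tP_{t-s}\big[\phi(\cdot,V_sf)\big](x)\,\d s
\end{equation}
has a unique positive Borel solution that is bounded on every $[0,T]\times E$, and with this solution \eqref{2.4} defines an MB-process. This is the \emph{$(\xi,\phi)$-superprocess}.

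\begin{theorem}[Maximum principle]\label{t3.1}
Let $v:[0,\infty)\to[0,\infty)$ be continuously differentiable and satisfy
\begin{equation}\label{3.4}
v'(t)+\phi(x,v(t))\ge0,\qquad t\ge0,\ x\in E.
\end{equation}
If $f\in B(E)^+$ and $f\le v(0)$, then $V_tf\le v(t)$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Let $z\ge0$, $g\in B(E)^+$ and $h=g-z$. Insert the tangent-line inequalities
\[
g^2-z^2\ge2zh,\qquad\e^{-\nu(g)}-\e^{-z\nu(1)}\ge-\e^{-z\nu(1)}\nu(h)
\]
in \eqref{3.1}, and split $\nu(h)=h(x)\nu\{x\}+\nu_x(h)$. This gives
\begin{equation}\label{3.5}
\phi(x,g)-\phi(x,z)\ge k(x,z)h(x)-\gamma(x,h^+),
\end{equation}
where
\[
k(x,z)=b(x)+2c(x)z+\int\nu\{x\}\big(1-\e^{-z\nu(1)}\big)H(x,\d\nu).
\]
The last integrand is at most $\nu(1)\wedge z\nu(1)^2$. Hence, given $T>0$, there is a constant $a$ with $|k(x,v(s))|\le a$ for all $x\in E$ and $s\le T$. Put $L=2a+\|\gamma(\cdot,1)\|$. Taking $z=v(s)$ in \eqref{3.5}, and using \eqref{3.4} and $0\le a-k\le2a$, we get
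\begin{equation}\label{3.6}
ag(x)-\phi(x,g)\le av(s)+v'(s)+L\|(g-v(s))^+\|,\qquad s\le T.
\end{equation}
The choice $g=0$ shows that $av+v'\ge0$. So the right-hand side is a positive constant, and the bound persists when a sub-Markov kernel is applied to the left-hand side.

Let $D(t)=\sup_{s\le t}\|(V_sf-v(s))^+\|$, a finite increasing function. Fix $t\le T$ and $x\in E$. By \eqref{3.3} and the semigroup property,
\[
p(s):=P_{t-s}V_sf(x)=P_tf(x)-\int_0^sP_{t-r}\big[\phi(\cdot,V_rf)\big](x)\,\d r,\qquad s\le t.
\]
Thus $p$ is absolutely continuous, with $p(0)\le v(0)$ and $p(t)=V_tf(x)$. By \eqref{3.6}, for almost every $s$,
\[
p'(s)+ap(s)=P_{t-s}\big[aV_sf-\phi(\cdot,V_sf)\big](x)\le v'(s)+av(s)+LD(s).
\]
Multiplying by $\e^{-a(t-s)}$ and integrating over $[0,t]$ gives $V_tf(x)-v(t)\le L\int_0^tD(s)\,\d s$. Therefore $D(t)\le L\int_0^tD(s)\,\d s$ for $t\le T$, and $D=0$ by Gronwall's lemma.
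\end{proof}

On constants, \eqref{3.2} reads
\begin{equation}\label{3.7}
\phi(x,z)=[b(x)-\gamma(x,1)]z+c(x)z^2+\int K(z\nu(1))H(x,\d\nu)\ge\beta_*z .
\end{equation}

\begin{corollary}\label{t3.2}
We have $\|\pi_tf\|\le\e^{-\beta_*t}\|f\|$ for $t\ge0$ and $f\in B(E)^+$.
\end{corollary}

\begin{proof}
By \eqref{3.7}, Theorem~\ref{t3.1} applies to $\lambda f$ and $v(t)=\lambda\|f\|\e^{-\beta_*t}$. Divide by $\lambda$ and use \eqref{2.5}.
\end{proof}

\begin{condition}\label{t3.3}
We have $\phi(x,z)\ge\phi_*(z)$ for all $x\in E$ and $z\ge0$, where
\[
\phi_*(z)=b_*z+c_*z^2+\int_{(0,\infty)}K(zu)\,n_*(\d u)
\]
with $b_*\in\mathbb{R}$, $c_*\ge0$ and $\int(u\wedge u^2)\,n_*(\d u)<\infty$.
\end{condition}

Condition~3.3 of Li (2021) imposes this lower bound on the \emph{local projection} of $\phi$, which is the expression in \eqref{3.7} with $\nu\{x\}$ in place of $\nu(1)$. Since $K$ is increasing on $[0,\infty)$, that condition implies ours.

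The function $\phi_*$ is locally Lipschitz, with $\phi_*(0)=0$ and $\phi_*(z)\ge b_*z$. So for each $\lambda\ge0$ the equation $v'=-\phi_*(v)$, $v(0)=\lambda$, has a unique global positive solution $v_t^*(\lambda)$. \emph{Grey's condition} requires that $\phi_*(z)>0$ for large $z$ and $\int^\infty\d z/\phi_*(z)<\infty$.

\begin{corollary}\label{t3.4}
Under Condition~\ref{t3.3} we have $\|V_tf\|\le v_t^*(\|f\|)$ for $t\ge0$ and $f\in B(E)^+$. If $\phi_*$ also satisfies Grey's condition, then $\|\bar V_t\|\le\sup_\lambda v_t^*(\lambda)<\infty$ for every $t>0$.
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{t3.1} with $v(t)=v_t^*(\|f\|)$. Given $t>0$, choose $z_1$ so that $\phi_*>0$ on $[z_1,\infty)$ and $\int_{z_1}^\infty\d z/\phi_*(z)<t$. A solution cannot cross the level $z_1$ upwards. If $v_t^*(\lambda)>z_1$, it has therefore stayed above $z_1$ during $[0,t]$, and $t=\int_{v_t^*(\lambda)}^\lambda\d z/\phi_*(z)<t$. Hence $v_t^*(\lambda)\le z_1$ for all $\lambda$.
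\end{proof}

\section{MBI-processes and ergodicities}

We return to an arbitrary MB-process. Probabilities $(N_t)_{t\ge0}$ on $M(E)$ form a \emph{skew convolution semigroup} (SC-semigroup) if
\begin{equation}\label{4.1}
N_{r+t}=(N_rQ_t)*N_t,\qquad r,t\ge0 .
\end{equation}
The corresponding \emph{MBI-process} has transition kernels $Q_t^N(\mu,\cdot)=Q_t(\mu,\cdot)*N_t$. The choice $N_t\equiv\delta_0$ gives the process without immigration, so that case needs no separate treatment. Write $J_t=J_{N_t}$ and $m_t=m_{N_t}$. By \eqref{2.6} and \eqref{4.1},
\begin{equation}\label{4.2}
J_{r+t}(f)=J_t(f)+J_r(V_tf),\qquad m_{r+t}(f)=m_t(f)+m_r(\pi_tf).
\end{equation}
In particular $N_0=\delta_0$, and $J_t(f)$ and $m_t(f)$ increase with $t$.

\begin{theorem}\label{t4.1}
For $t\ge0$ and $\mu,\nu\in M(E)$,
\begin{gather}
|\mu(\pi_t1)-\nu(\pi_t1)|\le W_1\big(Q_t^N(\mu,\cdot),Q_t^N(\nu,\cdot)\big)\le|\mu-\nu|(\pi_t1),\label{4.3}\\
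2N_t\{0\}\big|\e^{-\mu(\bar V_t)}-\e^{-\nu(\bar V_t)}\big|\le\|Q_t^N(\mu,\cdot)-Q_t^N(\nu,\cdot)\|_{\var}\le2\big(1-\e^{-|\mu-\nu|(\bar V_t)}\big).\label{4.4}
\end{gather}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{t2.1} and \eqref{2.6} with $A=Q_t^N(\mu\wedge\nu,\cdot)$, $B=Q_t((\mu-\nu)^+,\cdot)$ and $C=Q_t((\mu-\nu)^-,\cdot)$.
\end{proof}

\begin{corollary}\label{t4.2}
If $\bar V_t$ is bounded, then for every bounded Borel function $G$ on $M(E)$,
\[
|Q_t^NG(\mu)-Q_t^NG(\nu)|\le2\|G\|\,\|\bar V_t\|\,\|\mu-\nu\|_{\var}.
\]
Thus $Q_t^N$ is strong Feller in the total variation distance.
\end{corollary}

\begin{theorem}\label{t4.3}
The laws $N_t$ converge weakly as $t\to\infty$ to a probability $N_\infty$ with finite first moment if and only if
\begin{equation}\label{4.5}
\sup_{t\ge0}m_t(1)<\infty .
\end{equation}
In that case $N_\infty$ has Laplace exponent $J_\infty=\lim_tJ_t$ and mean measure $m_\infty=\lim_tm_t$. It is stationary for $(Q_t^N)_{t\ge0}$, that is,
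\begin{equation}\label{4.6}
N_\infty=N_t*(N_\infty Q_t),\qquad t\ge0,
\end{equation}
and we have
\begin{equation}\label{4.7}
W_1(N_t,N_\infty)=m_\infty(\pi_t1)=m_\infty(1)-m_t(1)\to0 .
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{4.5}. Let $Y_0,Y_1,\dots$ be independent random measures, $Y_k$ having law $N_1Q_k$. By \eqref{4.1} and induction, $Y_0+\dots+Y_{n-1}$ has law $N_n$. The sum $\sum_kY_k$ has finite expected mass, so it lies in $M(E)$ almost surely. Call its law $N_\infty$. By monotone convergence, $J_t(f)\uparrow J_\infty(f)$ and $m_t(f)\uparrow m_\infty(f)$ along the integers, and hence along the reals. Letting $r\to\infty$ in \eqref{4.2} gives \eqref{4.6} and the second equality in \eqref{4.7}. The first is \eqref{2.2} with $A=N_t$, $B=\delta_0$ and $C=N_\infty Q_t$. In particular $N_t\to N_\infty$ weakly.

Conversely, if $N_t\to A$ weakly, then $J_t(\lambda)\uparrow J_A(\lambda)\le\lambda m_A(1)$ for every $\lambda>0$. Dividing by $\lambda$ and using \eqref{2.1} gives $m_t(1)\le m_A(1)$ for all $t$.
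\end{proof}

\begin{theorem}\label{t4.4}
Under \eqref{4.5}, for $t\ge0$ and $\mu\in M(E)$,
\begin{gather}
|\mu(\pi_t1)-m_\infty(\pi_t1)|\le W_1\big(Q_t^N(\mu,\cdot),N_\infty\big)\le(\mu+m_\infty)(\pi_t1),\label{4.8}\\
\|Q_t^N(\mu,\cdot)-N_\infty\|_{\var}\le2\int\big(1-\e^{-(\mu+\nu)(\bar V_t)}\big)N_\infty(\d\nu)\le2(\mu+m_\infty)(\bar V_t).\label{4.9}
\end{gather}
\end{theorem}

\begin{proof}
In view of \eqref{4.6}, apply Lemma~\ref{t2.1} and \eqref{2.6} with $A=N_t$, $B=Q_t(\mu,\cdot)$ and $C=N_\infty Q_t$.
\end{proof}

We can now prove the ergodic theorem for superprocesses.

\begin{theorem}\label{t4.5}
Let $(N_t)_{t\ge0}$ be an SC-semigroup for the $(\xi,\phi)$-superprocess. Denote by {\rm(G)} the hypothesis that Condition~\ref{t3.3} holds with $\phi_*$ satisfying Grey's condition.
\begin{enumerate}
\item[\rm(i)] Under {\rm(G)}, the kernel $Q_t^N$ is strong Feller in the total variation distance for each $t>0$.

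\item[\rm(ii)] Under \eqref{4.5}, we have $W_1(N_t,N_\infty)\to0$. Moreover, $W_1(Q_t^N(\mu,\cdot),N_\infty)\to0$ for every $\mu\in M(E)$ if and only if $\pi_t1\to0$ pointwise and $\sup_t\|\pi_t1\|<\infty$.

\item[\rm(iii)] Under \eqref{4.5} and {\rm(G)}, we have $\|N_t-N_\infty\|_{\var}\to0$. If also $\bar V_t\to0$ pointwise, then $\|Q_t^N(\mu,\cdot)-N_\infty\|_{\var}\to0$ for every $\mu\in M(E)$.

\item[\rm(iv)] If $\beta_*>0$ and $m_1(1)<\infty$, then \eqref{4.5} holds, $N_\infty$ is the only stationary law, and
\[
W_1\big(Q_t^N(\mu,\cdot),N_\infty\big)\le\big(\mu(1)+m_\infty(1)\big)\e^{-\beta_*t},\qquad t\ge0,\ \mu\in M(E).
\]
If {\rm(G)} holds as well, then with $C=2\e^{\beta_*}(1+\|\bar V_1\|)(1+m_\infty(1))<\infty$,
\[
\|Q_t^N(\mu,\cdot)-N_\infty\|_{\var}\le C(1+\mu(1))\e^{-\beta_*t},\qquad t\ge0,\ \mu\in M(E).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Combine Corollaries~\ref{t3.4} and~\ref{t4.2}.

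(ii) The first assertion is \eqref{4.7}. By \eqref{4.7} and \eqref{4.8}, convergence from $\mu$ is equivalent to $\mu(\pi_t1)\to0$. The stated conditions imply this by dominated convergence. Conversely, the choice $\mu=\delta_x$ gives pointwise decay. If $\pi_{t_n}1(x_n)\ge2^n$ for all $n\ge1$, then $t_n\to\infty$ by Corollary~\ref{t3.2}, while $\mu=\sum_n2^{-n}\delta_{x_n}$ satisfies $\mu(\pi_{t_n}1)\ge1$. So uniform boundedness is necessary too.

(iii) By Corollary~\ref{t3.4}, $\bar V_1$ is bounded. Then \eqref{2.7} and \eqref{4.7} give
\[
m_\infty(\bar V_t)\le\|\bar V_1\|\,m_\infty(\pi_{t-1}1)\to0 .
\]
If $\bar V_t\to0$ pointwise, then $\mu(\bar V_t)\to0$ by \eqref{2.7} and dominated convergence. Now use \eqref{4.9}, noting that $N_t=Q_t^N(0,\cdot)$.

(iv) By \eqref{4.2} and Corollary~\ref{t3.2},
\[
m_n(1)=\sum_{k=0}^{n-1}m_1(\pi_k1)\le\frac{m_1(1)}{1-\e^{-\beta_*}},
\]
which proves \eqref{4.5}. The Wasserstein bound follows from \eqref{4.8} and Corollary~\ref{t3.2}. Any stationary law $A$ equals $\int A(\d\mu)Q_t^N(\mu,\cdot)$, which converges weakly to $N_\infty$, so $A=N_\infty$. Under (G), for $t\ge1$ we insert $\bar V_t\le\|\bar V_1\|\e^{-\beta_*(t-1)}$ in \eqref{4.9}. For $t<1$ the distance is at most $2\le C\e^{-\beta_*t}$.
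\end{proof}

\section{Examples}

\begin{example}\label{e5.1}
Li (2021) specifies the SC-semigroup by entrance laws. The proofs above do not depend on such a description, and to express their conclusions in that notation we only have to compute $m_t$. If $J_t(f)=\int_0^tJ_{K_s}(f)\,\d s$ for a probability entrance law $(K_s)_{s>0}$ of $(Q_t)_{t\ge0}$, then \eqref{2.1} and monotone convergence give
\begin{equation}\label{5.1}
m_t(f)=\int_0^tm_{K_s}(f)\,\d s .
\end{equation}

For the superprocess, let $\mathcal{K}$ be the set of families of measures $\kappa=(\kappa_s)_{s>0}$ on $E$ with $\kappa_rP_s=\kappa_{r+s}$ and $\int_0^1\kappa_s(1)\,\d s<\infty$. For $\kappa\in\mathcal{K}$ put
\begin{align*}
V_s(\kappa,f)&=\kappa_s(f)-\int_0^s\kappa_{s-r}\big(\phi(\cdot,V_rf)\big)\,\d r=\lim_{r\downarrow0}\kappa_r(V_{s-r}f)\ge0,\\
\pi_s(\kappa,f)&=\kappa_s(f)+\int_0^s\kappa_{s-r}\big((\gamma-b)\pi_rf\big)\,\d r .
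\end{align*}
The limit formula in the first line follows from \eqref{3.3}. The SC-semigroups in Li's theorem are those with
\[
J_{K_s}(f)=V_s(\kappa,f)+\int\big(1-\e^{-V_s(\zeta,f)}\big)F(\d\zeta),
\]
where $\kappa\in\mathcal{K}$ and $F$ is a $\sigma$-finite measure on $\mathcal{K}\setminus\{0\}$ with $\int_0^1\d s\int\zeta_s(1)F(\d\zeta)<\infty$.

By \eqref{2.5}, \eqref{3.2} and Corollary~\ref{t3.2}, as $\lambda\downarrow0$,
\[
\lambda^{-1}\phi\big(x,V_r(\lambda f)\big)\to(b-\gamma)\pi_rf(x)
\]
boundedly and pointwise on $[0,s]\times E$. Hence $\lambda^{-1}V_s(\zeta,\lambda f)\to\pi_s(\zeta,f)$. For $\lambda\le1$ this quotient is at most a constant times $\zeta_s(1)+\int_0^s\zeta_r(1)\,\d r$, which is $F$-integrable because $\zeta_r(1)$ decreases in $r$. By \eqref{2.1} and dominated convergence,
\[
m_{K_s}(f)=\pi_s(\kappa,f)+\int\pi_s(\zeta,f)F(\d\zeta).
\]
Together with \eqref{5.1}, this shows that \eqref{4.5} is condition (4.20) of Li (2021). Moreover, \eqref{4.7} and \eqref{4.9} with $\mu=0$ give
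\[
W_1(N_t,N_\infty)=\int_t^\infty m_{K_s}(1)\,\d s,\qquad
\|N_t-N_\infty\|_{\var}\le2\int_0^\infty m_{K_s}(\bar V_t)\,\d s,
\]
which are Theorems~4.15 and~4.17 there. The same passage to the limit in \eqref{3.3} shows that $\pi_t$ solves the linear equation by which it is defined in that paper.
\end{example}

\begin{example}\label{e5.2}
The boundedness requirement in Theorem~\ref{t4.5}(ii) does not follow from pointwise decay. Take $E=\mathbb{R}$, $\xi_t=\xi_0-t$, $N_t\equiv\delta_0$ and $\phi(x,g)=b(x)g(x)$, where $b=-1$ on $(0,\infty)$ and $b=1$ on $(-\infty,0]$. Then
\[
V_tf(x)=\pi_tf(x)=f(x-t)\exp\{2(t\wedge x^+)-t\},
\]
so $\pi_t1(x)\to0$ for every $x$. But for $\mu(\d x)=\e^{-x}1_{\{x>0\}}\,\d x$ we have
\[
W_1\big(Q_t(\mu,\cdot),\delta_0\big)=\mu(\pi_t1)=\int_0^t\e^{x-t}\,\d x+\int_t^\infty\e^{t-x}\,\d x=2-\e^{-t},
\]
which does not tend to zero. When $\beta_*\ge0$, the boundedness is automatic by Corollary~\ref{t3.2}.
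\end{example}

\section*{References}

\begin{description}
\item Chen, S., Fang, R. and Zheng, X. (2022): Wasserstein-type distances of two-type continuous-state branching processes in L\'evy random environments. arXiv:2202.05642.

\item Friesen, M. (2023): Long-time behavior for subcritical measure-valued branching processes with immigration. \textit{Potential Anal.} \textbf{59}. Cited from arXiv:1903.05546.

\item Grey, D.R. (1974): Asymptotic behaviour of continuous time, continuous state-space branching processes. \textit{J. Appl. Probab.} \textbf{11}, 669--677.

\item Keller-Ressel, M. and Mayerhofer, E. (2015): Exponential moments of affine processes. \textit{Ann. Appl. Probab.} \textbf{25}, 714--752.

\item Li, Z. (2011): \textit{Measure-Valued Branching Markov Processes}. First edition. Springer, Heidelberg.

\item Li, Z. (2021): Ergodicities and exponential ergodicities of Dawson--Watanabe type processes. \textit{Teor. Veroyatn. Primen.} \textbf{66}, 342--368. Cited from arXiv:2002.09111.

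\item Li, Z. and Ma, C. (2015): Asymptotic properties of estimators in a stable Cox--Ingersoll--Ross model. \textit{Stochastic Process. Appl.} \textbf{125}, 3196--3233.

\item Pinsky, M.A. (1972): Limit theorems for continuous state branching processes with immigration. \textit{Bull. Amer. Math. Soc.} \textbf{78}, 242--244.

\item Sattinger, D.H. (1972): Monotone methods in nonlinear elliptic and parabolic boundary value problems. \textit{Indiana Univ. Math. J.} \textbf{21}, 979--1000.

\item Stannat, W. (2003a): Spectral properties for a class of continuous state branching processes with immigration. \textit{J. Funct. Anal.} \textbf{201}, 185--227.

\item Stannat, W. (2003b): On transition semigroups of $(A,\Psi)$-superprocesses with immigration. \textit{Ann. Probab.} \textbf{31}, 1377--1412.

\item Swart, J.M. (2007): \textit{Extinction versus unbounded growth}. Habilitation thesis, University of Erlangen--N\"urnberg. arXiv:math/0702095.

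\item Volkmann, P. (1972): Gew\"ohnliche Differentialungleichungen mit quasimonoton wachsenden Funktionen in topologischen Vektorr\"aumen. \textit{Math. Z.} \textbf{127}, 157--164.
\end{description}

\end{document}
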